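\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,float}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fS}{\mathfrak{S}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\SG}{SG}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\ad}{ad}

\title[Richardson elements and pseudoeffective thresholds]
{Richardson elements and pseudoeffective thresholds of rational homogeneous spaces}
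\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14M17, 14J45, 17B08}
\keywords{Rational homogeneous spaces, pseudoeffective threshold, Richardson elements}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fu and Liu which determines the twisted
symmetric vector fields and the pseudoeffective threshold of a rational
homogeneous space of Picard number $1$. The two integers governing the answer are
expressed by a single formula in terms of a Richardson element, and the proof
rests on textbook facts about nilpotent orbits. The formula also yields the five
values which Fu and Liu left uncomputed, and it corrects several others.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Twisted symmetric vector fields}

Let $X=G/P$ be a complex rational homogeneous space of Picard number $1$ and
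dimension $n\geq 2$. Write $H$ for the ample generator of its Picard group and
$\iota$ for its index, so that $-K_X=\iota H$. Let $\Lambda$ be the tautological
class on Grothendieck's projectivization $\pi:\PP(T_X)\to X$. The
\emph{pseudoeffective threshold} $\alpha(X,A)$ of an ample divisor $A$ is the
largest $\lambda$ for which $\Lambda-\lambda\pi^*A$ is pseudoeffective. The
\emph{normalized tangent bundle} is called pseudoeffective when
$\alpha(X,-K_X)\geq 1/n$.

Our purpose is to reprove the main theorem of Fu and Liu on these spaces.

\begin{theorem}[{cf. \cite[Theorem 1.14]{FL}}]\label{t.main}
Let $a,b$ be the positive integers attached to $X$ in Appendix \ref{s.tables}.
\begin{enumerate}
\item The class $\Lambda-\lambda\pi^*H$ is pseudoeffective exactly when
$\lambda\leq b/a$.
\item For all positive integers $r$ and $d$,
\[
H^0\bigl(X,\Sym^rT_X\otimes\sO_X(-dH)\bigr)\neq 0
\iff b\left\lfloor r/a\right\rfloor\geq d .
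\]
\item We have $\alpha(X,-K_X)\leq 1/n$. Equality holds, that is, the normalized
tangent bundle is pseudoeffective, exactly when $X$ is a quadric, $\Gr(k,2k)$, a
spinor variety $\mathbb{S}_{2k}$, $\LG(k,2k)$ or $E_7/P_7$.
\end{enumerate}
\end{theorem}

Our tables are not identical to the table of \cite{FL}. Five values of $a$ were
left to the reader there, and some of the printed values have to be corrected for
(1) and (2) to hold. Remark \ref{r.compare} lists the differences.

The Hermitian symmetric case of Theorem \ref{t.main} is due to Shao \cite{Sh}. In
general, Fu and Liu sort the spaces $G/P$ into five types. They use Namikawa's
classification of small Springer contractions, the structure of divisorial
symplectic contractions, the generic singularities of nilpotent orbit closures,
and the dual varieties of the varieties of minimal rational tangents. They then
analyse seven kinds of stratified Mukai flops one at a time. None of this is
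needed below. The other part of \cite{FL}, on Fano manifolds which are not assumed
homogeneous, is not our subject.

\subsection{A uniform formula}

We take $G$ simple and simply connected, and denote by $\omega$ the fundamental
weight generating the character group of $P$. The group $P$ has a dense orbit in
the nilradical $\fn$ of its Lie algebra $\fp$, whose points are the
\emph{Richardson elements}. Fix one of them, $e$, with stabilizer $P_e$, and an
$\mathfrak{sl}_2$-triple $(e,h,e')$. We shall see that $h\in\fp$. Put
\[
m:=\omega(h),\qquad \ell:=\#\,\omega(P_e)\in\{1,2,\dots,\infty\}.
\]

\begin{theorem}\label{t.formula}
We have $\ell\in\{1,2,\infty\}$, and statements {\rm (1)} and {\rm (2)} of Theorem
\ref{t.main} hold with
\[
(a,b)=\begin{cases}
(\ell m/2,\ \ell) & \text{if } \ell<\infty,\\
(m,\ 1) & \text{if } \ell=\infty.
\end{cases}
\]
\end{theorem}

The proof makes no use of the type of $G$. If $\ell$ is finite, there is a
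semi-invariant polynomial on $\fn$, and a dimension count shows that it divides
every section in (2). If $\ell$ is infinite, we use one polynomial map $\Phi$ from
$\fn$ to the affine cone over $X$, namely the leading term of a parametrization of
the big cell. The coordinates of $\Phi$ are sections with $(r,d)=(m,1)$.
Conversely, substituting $\Phi$ into a section gives a polynomial of degree $r-md$,
which forces $r\geq md$.

The idea of using the Springer map comes from \cite{FL}, and our two cases are
their divisorial and small cases. The map $\Phi$ is a formula for the flop. That
such flops arise as limits of isomorphisms between deformations of cotangent
bundles is known from Namikawa \cite{Na} and Chaput--Fu \cite{CF}; the
quasi-classical Gelfand--Graev action \cite{GK,GS} is a related construction. The
first two parts of Lemma \ref{l.semi} are standard arguments on prehomogeneous
vector spaces \cite[\S4]{SK}, and the classical Richardson elements of
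\S\ref{s.classical} go back to Hesselink \cite{He}. Richardson orbits also enter
Matumoto's solution \cite{Ma} of a similar problem for scalar generalized Verma
modules. What we add is the substitution argument and the formula of Theorem
\ref{t.formula}.

Section 2 collects what we need about Richardson elements, and Section 3 proves
Theorem \ref{t.formula}. In Section 4 we evaluate $m$ and $\ell$ and deduce Theorem
\ref{t.main}.

\section{Cotangent bundles and Richardson elements}

\subsection{Sections as functions}

Fix a maximal torus and simple roots, numbered as in Bourbaki. Let $P=P_k$, with
Levi subgroup $L$ and unipotent radical $N$, so that $\omega=\omega_k$. The
fundamental coweight $z=\omega_k^\vee$ defines a grading $\fg=\bigoplus\fg_i$ with
$\fp=\fg_{\geq0}$ and $\fn=\fg_{>0}$. Its centralizer in $G$ is $L$, and
$\omega(z)>0$. We write $gx$ for the adjoint action.

Let $V$ be the irreducible representation of highest weight $\omega$, with highest
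weight vector $v$. Then $\widehat X=Gv$ is the affine cone over $(X,H)$ with its
vertex removed. For $w=gv$ put $\fn_w=g\fn$. The Killing form gives
\[
T^*X=\{([w],x)\in X\times\fg \mid x\in\fn_w\}.
\]
Hence, for $r,d\in\ZZ$, the space $S(r,d):=H^0(X,\Sym^rT_X\otimes\sO_X(-dH))$
consists of the regular functions $s$ on the irreducible variety
\[
M=\{(w,x)\in\widehat X\times\fg\mid x\in\fn_w\}
\]
such that $s(cw,tx)=c^{-d}t^rs(w,x)$ for $c,t\in\CC^*$. Setting
$\sigma(g,x)=s(gv,gx)$, we may also view it as the space of regular functions on
$G\times\fn$ which are homogeneous of degree $r$ in $x$ and satisfy
\begin{equation}\label{e.sigma}
\sigma(gp^{-1},px)=\omega(p)^d\sigma(g,x)\qquad(p\in P).
\end{equation}
It is zero for $r<0$. Products of linear forms on $V$ and on $\fg$ show that
\begin{equation}\label{e.trivial}
S(r,d)\neq0\quad\text{if } r\geq0 \text{ and } d\leq 0 .
\end{equation}

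\subsection{The invariants $m$ and $\ell$}

We shall use the following classical facts.

\begin{theorem}\label{t.classical}\mbox{}
\begin{enumerate}
\item {\rm(\cite{Ri}, \cite[Theorem 7.1.1]{CM})} The group $P$ has a dense orbit
$Pe$ in $\fn$. Every $x\in\fn$ satisfies $\dim Gx\leq 2n$, with equality exactly
when $x\in Pe$. Moreover $[\fp,e]=\fn$ and $G_e^\circ\subset P$.
\item {\rm(\cite[Chapters 1 and 3]{CM})} There are finitely many nilpotent orbits in
$\fg$, and all have even dimension.
\item {\rm(\cite[Chapter 3]{CM})} A nonzero nilpotent element $x$ belongs to an
$\mathfrak{sl}_2$-triple $(x,h_x,x')$, unique up to $G_x^\circ$. The group $G_x$ is
the semidirect product of the centralizer of the triple and a connected unipotent
normal subgroup.
\end{enumerate}
\end{theorem}

We call $h_x$ a \emph{characteristic} of $x$. By (1), the points $([w],x)$ with
$\dim Gx=2n$ form a dense open $G$-orbit $\Omega\simeq G/P_e$ in $T^*X$.

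\begin{lemma}\label{l.weight}
We have $h\in\fp$. If $([w],x)\in\Omega$ and $h_x$ is any characteristic of $x$,
then $h_xw=mw$.
\end{lemma}

\begin{proof}
Since $[h,e]=2e\in[\fp,e]$, we have $h\in\fp+\fg_e=\fp$. For the second assertion we
may assume $(w,x)=(v,e)$. Then $h_x$ is conjugate to $h$ under
$G_e^\circ\subset P$, so $h_x\in\fp$ and $\omega(h_x)=\omega(h)=m$.
\end{proof}

Thus $h$ is the differential of a one-parameter subgroup $\gamma:\CC^*\to P$, and
\begin{equation}\label{e.gamma}
\gamma(t)e=t^2e,\qquad \omega(\gamma(t))=t^m .
\end{equation}

\begin{lemma}\label{l.semi}\mbox{}
\begin{enumerate}
\item If $\ell=\infty$, then $\fn\setminus Pe$ has codimension at least $2$ in $\fn$.
\item If $\ell<\infty$, there is an irreducible polynomial $f$ on $\fn$, homogeneous
of degree $\ell m/2$, such that $f(px)=\omega(p)^\ell f(x)$ for all $p\in P$.
\item The character group of $P_e$ is generated by $\omega$, so its order is $\ell$.
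\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ be an irreducible polynomial with no zero on $Pe$. Its zero set is a
component of $\fn\setminus Pe$, hence is stable under the connected group $P$. So
$f(px)=\omega(p)^jf(x)$ for some integer $j$. We have $j>0$, because $\omega(z)$ and
the eigenvalues of $z$ on $\fn$ are positive. As $f(e)\neq0$, the character
$\omega^j$ is trivial on $P_e$. Therefore $\ell$ is finite and divides $j$. This
proves (1).

Such an $f$ is unique up to a scalar: if $f'$ is another one, with exponent $j'$,
then $f^{j'}/f'^{\,j}$ is constant on $Pe$. Suppose now that $\ell<\infty$. Then
$pe\mapsto\omega(p)^\ell$ is a nonconstant invertible regular function on the open
set $Pe$. By unique factorization, $f$ exists and this function is a scalar times
an integral power of $f$. Thus $j$ divides $\ell$, and so $j=\ell$. By
\eqref{e.gamma} we have $f(t^2pe)=f(p\gamma(t)e)=t^{\ell m}f(pe)$, which gives (2).

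A character of $P_e$ defines a $G$-linearized line bundle on $\Omega$. Since $T^*X$
is smooth and its Picard group is generated by the pull-back of $H$, this line
bundle is isomorphic to the one defined by a power of $\omega$. As $G$ is connected
and has no nontrivial character, linearizations are unique
\cite[Proposition 1.4]{MFK}. This proves (3).
\end{proof}

\section{Twisted symmetric vector fields and proof of Theorem \ref{t.formula}}

\subsection{Division by the semi-invariant}

\begin{proposition}\label{p.finite}
Assume $\ell<\infty$ and put $a=\ell m/2$. For $d>0$, we have $S(r,d)\neq0$ if and
only if $r\geq a\lceil d/\ell\rceil$.
\end{proposition}

\begin{proof}
By \eqref{e.sigma}, the function $(g,x)\mapsto f(x)$ is an element
$F\in S(a,\ell)$. As $f$ is irreducible, the divisor of $F$ on $T^*X$ is a prime
divisor $\Gamma$. It has dimension $2n-1$ and is disjoint from $\Omega$. By Theorem
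\ref{t.classical}(1) and (2), its image in $\fg$ has dimension at most $2n-2$. Hence
$\Gamma$ is covered by sets $Z\times\{x\}$, where $Z\subset X$ is a closed
irreducible subvariety of positive dimension.

The bundle $\sO_Z(-dH)$ has no nonzero section. So every element of $S(r,d)$
vanishes on $\Gamma$, that is, $S(r,d)=F\cdot S(r-a,d-\ell)$. Applying this
$j=\lceil d/\ell\rceil$ times gives $S(r,d)=F^j\cdot S(r-ja,d-j\ell)$ with
$d-j\ell\leq0$. We conclude by \eqref{e.trivial}.
\end{proof}

\subsection{The leading term of the big cell}

Let $\theta$ be a Chevalley involution of $G$, acting by inversion on the maximal
torus. Then $\theta(z)=-z$, $\theta(L)=L$, and $\omega\circ\theta=\omega^{-1}$ on $L$.

\begin{proposition}\label{p.Phi}
There is a nonzero homogeneous polynomial map $\Phi:\fn\to V$ with the following
properties.
\begin{enumerate}
\item $\Phi(px)=\omega(p)\,\theta(p)\Phi(x)$ for $p\in P$ and $x\in\fn$.
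\item For $x\in Pe$, we have $\Phi(x)\in\widehat X$ and
$([\Phi(x)],\theta(x))\in\Omega$.
\item $\Phi$ has degree $m$.
\end{enumerate}
In particular $S(m,1)\neq0$.
\end{proposition}

\begin{proof}
Since $\ad z$ is invertible on $\fn$, the orbit $Nz$ is open in $z+\fn$ and the
stabilizer of $z$ in $N$ is trivial. Orbits of unipotent groups on affine varieties
are closed, so $N\to z+\fn$, $u\mapsto uz$, is an isomorphism. Define $u(x)\in N$ by
$u(x)z=z+x$, and consider the polynomial map
\[
\Psi:\fn\longrightarrow\widehat X\subset V,\qquad \Psi(x)=\theta(u(x))\,v .
\]
Let $q$ be its degree and $\Phi$ its homogeneous part of degree $q$.

\textit{Proof of (1).} Let $l\in L$ be the Levi component of $p$, and put
$y=pz-z\in\fn$. The element $p\,u(x)\,l^{-1}$ lies in $N$ and sends $z$ to $z+px+y$,
so it equals $u(px+y)$. Since $\theta(l)^{-1}v=\omega(p)v$, we obtain
\[
\Psi(px+y)=\omega(p)\,\theta(p)\Psi(x).
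\]
The terms of degree $q$ in $x$ give (1).

\textit{Proof of (2).} By (1) and the density of $Pe$, we have $\Phi(x)\neq0$. Hence
$[\Phi(x)]$ is the limit of $[\Psi(tx)]$ as $t\to\infty$, and so it lies in $X$. Let
$\fr=\CC z\oplus\fn$ be the radical of $\fp$. The spaces $\fr_{gv}=g\fr$ form a
subbundle of $X\times\fg$, and
\[
\theta(z+tx)=-\theta(u(tx))\,z\in\fr_{\Psi(tx)}.
\]
Dividing by $t$ and letting $t\to\infty$, we get $\theta(x)\in\fr_{\Phi(x)}$. The
nilpotent elements of $\fr$ lie in $\fn$, so $\theta(x)\in\fn_{\Phi(x)}$. Finally
$\dim G\theta(x)=\dim Gx=2n$.

\textit{Proof of (3).} The element $\theta(h)$ is a characteristic of $\theta(e)$. By
(2) and Lemma \ref{l.weight}, we have $\theta(\gamma(t))\Phi(e)=t^m\Phi(e)$. Now (1)
and \eqref{e.gamma} give
\[
t^{2q}\Phi(e)=\Phi(\gamma(t)e)=t^m\,\theta(\gamma(t))\Phi(e)=t^{2m}\Phi(e),
\]
so $q=m$.

For the last assertion, choose $\xi\in V^*$ with $\xi(\Phi(e))\neq0$. By (1), the
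nonzero function $\sigma(g,x)=\xi(\theta(g)\Phi(x))$ satisfies \eqref{e.sigma} with
$d=1$.
\end{proof}

\begin{proposition}\label{p.infinite}
Assume $\ell=\infty$. For $d>0$, we have $S(r,d)\neq0$ if and only if $r\geq md$.
\end{proposition}

\begin{proof}
If $r\geq md$, then $S(r,d)\supset S(m,1)^d\cdot S(r-md,0)\neq0$. Conversely, let
$s\in S(r,d)$ be nonzero. As $([\Phi(e)],\theta(e))$ lies in the dense orbit
$\Omega$, we may replace $s$ by a $G$-translate and assume that
$s(\Phi(e),\theta(e))\neq0$. Then
\[
x\longmapsto s(\Phi(x),\theta(x))
\]
is a nonzero regular function on $Pe$, homogeneous of degree $r-md$. By Lemma
\ref{l.semi}(1) it extends to a polynomial on $\fn$. Hence $r-md\geq0$.
\end{proof}

\subsection{Proof of Theorem \ref{t.formula}}

Since $S(m,1)\neq0$, we have $m>0$. If $\ell$ is finite, Proposition \ref{p.finite}
also gives $m\geq\ell m/2$, so $\ell\leq2$.

Let $(a,b)$ be as in the theorem. By Propositions \ref{p.finite} and
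\ref{p.infinite}, for $d>0$ the space $S(r,d)$ is nonzero exactly when
$r\geq a\lceil d/b\rceil$. This is equivalent to $b\lfloor r/a\rfloor\geq d$, which
proves statement (2).

An effective divisor on $\PP(T_X)$ has class $r\Lambda-d\pi^*H$ with $S(r,d)\neq0$,
so $r\geq0$ and $ad\leq br$. The classes $a\Lambda-b\pi^*H$ and $\pi^*H$ are
effective. They therefore span the pseudoeffective cone, which proves statement (1).
\qed

\section{Values of the invariants and proof of Theorem \ref{t.main}}

To evaluate $m$ and $\ell$, it suffices to exhibit one triple $(e,h,e')$ with
$e\in\fn$ and $\dim Ge=2n$. The last condition means $\dim G_e=\dim L$. Let $R$ be
the centralizer of the triple. By Theorem \ref{t.classical}, $P_e$ is the semidirect
product of $R\cap P$ and a unipotent group, so $P_e$ and $R\cap P$ have the same
characters.

Theorem \ref{t.main} concerns only the variety $X$. We may thus regard $G_2/P_1$ as a
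quadric and $B_{k-1}/P_{k-1}$ as $\mathbb{S}_k=D_k/P_k$, and we identify spaces
exchanged by a diagram automorphism.

\subsection{Classical types}\label{s.classical}

Let $W$ be the natural representation, and let $P$ be the stabilizer of a subspace
$U\subset W$ of dimension $k$. Write $\dim W=2k+\nu$, where we may assume $\nu\geq0$.
Then $X$ is one of the ordinary, orthogonal or symplectic Grassmannians
$\Gr(k,2k+\nu)$, $\OG(k,2k+\nu)$, $\SG(k,2k+\nu)$. In the orthogonal case either
$\nu\geq3$, or $\nu=0$ and $X=\mathbb{S}_k$. The character $\det U$ of $P$ is
$\omega^2$ for $\mathbb{S}_k$ and $\omega$ otherwise. An element $x\in\fg$ lies in
$\fn$ if and only if $xU^\perp\subset U\subset\ker x$, where $U^\perp$ is to be read
as $W$ in type $A$.

We recall the description of nilpotent elements from \cite[\S5.1 and \S6.1]{CM}. Given
a triple, let $W_j\subset W$ be the space of highest weight vectors of the Jordan
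blocks of size $j$, on which $h$ acts by $j-1$. If $W$ is orthogonal, then $W_j$
carries an orthogonal form for $j$ odd and a symplectic form for $j$ even. If $W$ is
symplectic, the parities are reversed. Every Jordan type for which the symplectic
$W_j$ have even dimension occurs. The image of $R$ in $\mathrm{GL}(W)$ consists of
the $(g_j)\in\prod\mathrm{GL}(W_j)$ which preserve these forms and satisfy
$\prod(\det g_j)^j=1$. Finally, let $c_i$ be the column lengths of the Jordan type
and $o$ its number of odd parts. In the linear, orthogonal and symplectic cases,
$\dim G_e$ is respectively
\begin{equation}\label{e.dim}
\textstyle\sum c_i^2-1,\qquad \frac12\bigl(\sum c_i^2-o\bigr),\qquad
\frac12\bigl(\sum c_i^2+o\bigr).
\end{equation}

Choose $e$ and $U$ as follows. Here $I_j$ denotes an isotropic line in $W_j$, when
$W_j$ is an orthogonal plane.

\begin{center}\footnotesize
\renewcommand{\arraystretch}{1.4}
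\begin{tabular}{|c|c|c|c|c|c|}
\hline
$X$ & condition & Jordan type & $U$ & $\mathrm{tr}(h|_U)$ & $\det U$ on $R\cap P$\\
\hline
$\Gr$ & $\nu=0$ & $[2^k]$ & $W_2$ & $k$ & $\{\pm1\}$\\
 & $\nu>0$ & $[2^k,1^\nu]$ & $W_2$ & $k$ & $\CC^*$\\
\hline
$\OG$ & $k<\nu$ & $[3^k,1^{\nu-k}]$ & $W_3$ & $2k$ & $\{\pm1\}$\\
 & $k\geq\nu$, $k+\nu$ even & $[3^\nu,2^{k-\nu}]$ & $W_3\oplus W_2$ & $k+\nu$ & $\{1\}$\\
 & $k>\nu$, $k+\nu$ odd & $[3^\nu,2^{k-\nu-1},1^2]$ & $W_3\oplus W_2\oplus I_1$
 & $k+\nu-1$ & $\CC^*$\\
\hline
$\SG$ & $k>\nu$ & $[3^\nu,2^{k-\nu}]$ & $W_3\oplus W_2$ & $k+\nu$ & $\{\pm1\}$\\
 & $k\leq\nu$, $k$ even & $[3^k,1^{\nu-k}]$ & $W_3$ & $2k$ & $\{1\}$\\
 & $k<\nu$, $k$ odd & $[3^{k-1},2^2,1^{\nu-k-1}]$ & $W_3\oplus I_2$ & $2k-1$ & $\CC^*$\\
\hline
\end{tabular}
\end{center}

In each row $U$ has dimension $k$, is isotropic if $W$ has a form, and satisfies
$eU^\perp\subset U\subset\ker e$. The column lengths are $(k+\nu,k)$ for $\Gr$. For
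$\OG$ and $\SG$ they are $(k,k,\nu)$ up to order, with $o=\nu$, except in the two rows
involving $I_j$. There they are $(k+1,k-1,\nu)$, with $o=\nu+2$ for $\OG$ and
$o=\nu-2$ for $\SG$. So \eqref{e.dim} always equals $\dim L$, and $e$ is a Richardson
element.

The last column follows from the description of $R$. For $\Gr$, the only constraint
is $(\det g_2)^2\det g_1=1$. In the rows involving $I_j$, the torus $\mathrm{SO}(W_j)$
preserves $U$ and scales $I_j$. In the other four rows $R$ preserves $U$, and it acts
on $W$ through, in order,
\[
\mathrm{S}(\mathrm{O}_k\times\mathrm{O}_{\nu-k}),\quad
\mathrm{SO}_\nu\times\mathrm{Sp}_{k-\nu},\quad
\mathrm{Sp}_\nu\times\mathrm{O}_{k-\nu},\quad
\mathrm{Sp}_k\times\mathrm{Sp}_{\nu-k}.
\]

Unless $X=\mathbb{S}_k$, the last two columns are $m$ and $\omega(P_e)$. For
$\mathbb{S}_k$ we get $m=\lfloor k/2\rfloor$, and $\ell=\infty$ if $k$ is odd. If $k$
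is even, then $\omega^2$ is trivial on $P_e$, while $\omega$ is nontrivial on the
kernel of $\mathrm{Spin}(W)\to\mathrm{SO}(W)$, so $\ell=2$. Theorem \ref{t.formula}
now gives Table \ref{tab.classical}.

\subsection{Exceptional types}\label{s.exceptional}

For each $X$, Tables \ref{tab.even} and \ref{tab.other} name a nilpotent orbit of
dimension $2n$. They give its dominant characteristic $h$, that is, its weighted
Dynkin diagram, together with $\pi_0(R)=\pi_0(G_e)$ or $R$ itself. These data are
quoted from the tables of nilpotent orbits in \cite[\S8.4]{CM} and
\cite[\S13.1]{Ca}.

Let $\fg(2)$ be the eigenspace of $\ad h$ for the eigenvalue $2$. The elements with
characteristic $h$ form the dense orbit of the centralizer $G_h$ in $\fg(2)$. Except
for $F_4/P_3$, the roots of $L$ take only the values $0,\pm1$ on $h$, so
$\fg(2)\subset\fn$. Any such element $e$ is therefore a Richardson element, and
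$m=\omega_k(h)$ is read from the inverse Cartan matrix. It remains to find $\ell$, for
which we use Lemma \ref{l.semi}(3).

\textit{The spaces of Table \ref{tab.even}.} Here $h=2z$, so $R\subset L$. On $\fg_0$
the weight $\omega$ is proportional to $\kappa(h,\cdot)$, where $\kappa$ is the Killing
form. For $y\in\operatorname{Lie}R$ we have
$\kappa(h,y)=\kappa([e,e'],y)=\kappa(e,[e',y])=0$. Thus $\omega$, and with it every
character of $R$, factors through $\pi_0(R)$. So $\ell=1$ if $\pi_0(R)$ is trivial,
and $\ell=2$ if it is a symmetric group $\fS_j$ with $j\geq2$.

\textit{The spaces $E_6/P_1$, $E_6/P_3$, $E_8/P_3$ and $E_8/P_4$.} Here $R$ is
connected, so $R\subset P$. In the first two cases $R$ has a central torus of
dimension $1$, and $\ell=\infty$. In the last two it is semisimple, and $\ell=1$.

\textit{The space $F_4/P_3$.} Here $h=2\omega_2^\vee$. The group $G_h$ has type
$A_1\times A_2$, and $\fg(2)\simeq\CC^2\otimes\Sym^2\CC^3$ is the space of pairs of
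ternary quadratic forms. Its dense orbit consists of the pairs of conics meeting in
four distinct points. The group $P\cap G_h$ is the stabilizer of a point of $\PP^2$,
and $\fn\cap\fg(2)$, which omits only the roots $\alpha_2$ and $\alpha_1+\alpha_2$,
consists of the pairs vanishing at that point. So we can again choose $e\in\fn$, and
$m=\omega_3(h)=8$. The group $R\simeq\fS_4$ acts on the four intersection points, and
$R\cap P$ is the stabilizer of one of them. It is thus a nontrivial finite solvable
group, and has a nontrivial character. Hence $1<\ell<\infty$, that is, $\ell=2$.

\subsection{Proof of Theorem \ref{t.main}}

Statements (1) and (2) follow from Theorem \ref{t.formula} and the computations above.
As $\alpha(X,-K_X)=b/(a\iota)$, statement (3) says that $a/b\geq n/\iota$, with
equality just for the varieties listed.

For $\Gr(k,2k+\nu)$ we have $n/\iota=k(k+\nu)/(2k+\nu)$. This equals $a/b=k/2$ if
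$\nu=0$, and is less than $a/b=k$ otherwise. For $\mathbb{S}_k$, $k\geq3$, we have
$n/\iota=k/4$. This equals $a/b$ if $k$ is even, and is less than $a/b=(k-1)/2$
otherwise.

Put $\epsilon=-1$ for $\OG(k,2k+\nu)$ with $\nu\geq3$, and $\epsilon=1$ for
$\SG(k,2k+\nu)$. Then $n=k\nu+k(k+\epsilon)/2$ and $\iota=k+\nu+\epsilon$, so Table
\ref{tab.classical} gives
\[
\frac{2n}{\iota}=k+\frac{k\nu}{k+\nu+\epsilon}\leq k+\min(k,\nu)\leq\frac{2a}{b}.
\]
The first inequality is an equality exactly when $\nu=0$ or $(k,\epsilon)=(1,-1)$.
These are the Lagrangian Grassmannians and the quadrics, and for them the second
inequality is an equality too.

For the spaces of Table \ref{tab.even} we have $a/b=m/2=\omega(z)$. Since
$\iota\omega$ is the sum of the roots of $\fn$,
\[
\iota\,\frac ab=\sum_{i\geq1}i\dim\fg_i\geq n .
\]
Equality means that $\alpha_k$ has coefficient $1$ in the highest root, which in this
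table happens only for $E_7/P_7$. For the five spaces of Table \ref{tab.other}, the
entries give $a/b>n/\iota$. \qed

\begin{remark}\label{r.compare}
Our values of $b$ agree with the appendix of the arXiv version of \cite{FL}. The values
of $a$ for $E_7/P_6$, $E_8/P_3$, $E_8/P_4$, $E_8/P_6$ and $F_4/P_4$ are not computed
there. The other values of $a$ agree, except in the following cases. The cross-checks
we indicate are not part of the proof.
\begin{enumerate}
\item For $\OG$ with $k\geq\nu\geq3$ and $k+\nu$ even, and for $\SG$ with $k\leq\nu$
and $k$ even, the value in \cite{FL} is twice ours. Here $f(x)$ is the Pfaffian of the
form $\langle x\,\cdot,\cdot\rangle$ on $W/U$, respectively of
$\langle x^2\,\cdot,\cdot\rangle$ on $W/U^\perp$. It has weight $\det U$ and degree
$(k+\nu)/2$, respectively $k$. For example, on $\SG(2,6)$ we have
\[
\sO_X(H)\subset\textstyle\bigwedge^2U^*\otimes\bigwedge^2(U^\perp/U)\subset\Sym^2T_X,
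\]
which is incompatible with $a=4$.
\item For $\SG$ with $k$ odd and $3\leq k<\nu$, the value $2k-2$ should be $2k-1$. The
latter formula also covers projective space, where $k=1$.
\item For $E_6/P_3\simeq E_6/P_5$, the value $4$ should be $6$. In the description used
in \cite{FL}, the flop sends a general pencil $\langle\eta_1,\eta_2\rangle$ of
$2$-forms on $\CC^5$ to the span of the kernels of its members. This span has the
basis $\eta_1^2,\eta_1\eta_2,\eta_2^2\in\bigwedge^4(\CC^5)^*\simeq\CC^5$, whose
exterior product has degree $6$. The value $4$ was computed on a special line.
\item The values for $E_7/P_4$ and $E_7/P_5$ are interchanged in \cite{FL}. The basic
relative invariants of $\CC^2\otimes\CC^3\otimes\CC^4$ and
$\CC^3\otimes\bigwedge^2\CC^5$ have degrees $12$ and $15$ respectively \cite{SK}.
\end{enumerate}
\end{remark}

\appendix

\section{Tables of the integers $a$ and $b$}\label{s.tables}

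\renewcommand{\arraystretch}{1.3}

\begin{table}[H]\small
\caption{Classical types, including $G_2/P_1\simeq\OG(1,7)$}\label{tab.classical}
\begin{tabular}{|c|c|c|c|}
\hline
$X$ & condition & $a$ & $b$\\
\hline
$\Gr(k,2k+\nu)$ & $\nu=0$ & $k$ & $2$\\
 & $\nu>0$ & $k$ & $1$\\
\hline
$\mathbb{S}_k$ & $k$ even & $k/2$ & $2$\\
 & $k$ odd & $(k-1)/2$ & $1$\\
\hline
$\OG(k,2k+\nu)$, $\nu\geq3$ & $k<\nu$ & $2k$ & $2$\\
 & $k\geq\nu$, $k+\nu$ even & $(k+\nu)/2$ & $1$\\
 & $k>\nu$, $k+\nu$ odd & $k+\nu-1$ & $1$\\
\hline
$\SG(k,2k+\nu)$, $\nu$ even & $k>\nu$ & $k+\nu$ & $2$\\
 & $k\leq\nu$, $k$ even & $k$ & $1$\\
 & $k<\nu$, $k$ odd & $2k-1$ & $1$\\
\hline
\end{tabular}
\end{table}

\begin{table}[H]\small
\caption{Exceptional spaces $G/P_k$ with $h=2\omega_k^\vee$}\label{tab.even}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$X$ & $n$ & orbit & $\pi_0(R)$ & $m$ & $a$ & $b$\\
\hline
$E_6/P_2$ & 21 & $A_2$ & $\fS_2$ & 4 & 4 & 2\\
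$E_6/P_4$ & 29 & $D_4(a_1)$ & $\fS_3$ & 12 & 12 & 2\\
\hline
$E_7/P_1$ & 33 & $A_2$ & $\fS_2$ & 4 & 4 & 2\\
$E_7/P_2$ & 42 & $A_2+3A_1$ & $\fS_2$ & 7 & 7 & 2\\
$E_7/P_3$ & 47 & $D_4(a_1)$ & $\fS_3$ & 12 & 12 & 2\\
$E_7/P_4$ & 53 & $A_4+A_2$ & $1$ & 24 & 12 & 1\\
$E_7/P_5$ & 50 & $A_3+A_2+A_1$ & $\fS_2$ & 15 & 15 & 2\\
$E_7/P_6$ & 42 & $2A_2$ & $1$ & 8 & 4 & 1\\
$E_7/P_7$ & 27 & $(3A_1)''$ & $\fS_2$ & 3 & 3 & 2\\
\hline
$E_8/P_1$ & 78 & $2A_2$ & $\fS_2$ & 8 & 8 & 2\\
$E_8/P_2$ & 92 & $D_4(a_1)+A_2$ & $\fS_2$ & 16 & 16 & 2\\
$E_8/P_5$ & 104 & $E_8(a_7)$ & $\fS_5$ & 40 & 40 & 2\\
$E_8/P_6$ & 97 & $A_4+A_2$ & $1$ & 24 & 12 & 1\\
$E_8/P_7$ & 83 & $D_4(a_1)$ & $\fS_3$ & 12 & 12 & 2\\
$E_8/P_8$ & 57 & $A_2$ & $\fS_2$ & 4 & 4 & 2\\
\hline
$F_4/P_1$ & 15 & $A_2$ & $\fS_2$ & 4 & 4 & 2\\
$F_4/P_2$ & 20 & $F_4(a_3)$ & $\fS_4$ & 12 & 12 & 2\\
$F_4/P_4$ & 15 & $\widetilde A_2$ & $1$ & 4 & 2 & 1\\
\hline
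$G_2/P_2$ & 5 & $G_2(a_1)$ & $\fS_3$ & 4 & 4 & 2\\
\hline
\end{tabular}
\end{table}

\begin{table}[H]\footnotesize
\caption{The other exceptional spaces}\label{tab.other}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
$X$ & $n$ & $\iota$ & orbit & $h$ & $R$ & $m$ & $a$ & $b$\\
\hline
$E_6/P_1\simeq E_6/P_6$ & 16 & 12 & $2A_1$ & $\omega_1^\vee+\omega_6^\vee$
 & connected, $B_3T_1$ & 2 & 2 & 1\\
$E_6/P_3\simeq E_6/P_5$ & 25 & 9 & $A_2+2A_1$ & $\omega_3^\vee+\omega_5^\vee$
 & connected, $A_1T_1$ & 6 & 6 & 1\\
$E_8/P_3$ & 98 & 13 & $A_4+A_2+A_1$ & $\omega_3^\vee+\omega_6^\vee$
 & connected, $A_1$ & 26 & 13 & 1\\
$E_8/P_4$ & 106 & 9 & $A_6+A_1$ & $\omega_1^\vee+\omega_4^\vee+\omega_6^\vee$
 & connected, $A_1$ & 58 & 29 & 1\\
$F_4/P_3$ & 20 & 7 & $F_4(a_3)$ & $2\omega_2^\vee$ & $\fS_4$ & 8 & 8 & 2\\
\hline
\end{tabular}
\end{table}

\end{document}
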